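\documentclass[11pt]{amsart}
\usepackage{amssymb,array,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Nn}{\mathbb N^+}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Rct}{\operatorname{Rct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ch}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{cons}[thm]{Construction}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title{All global thresholds of surfaces above $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

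\begin{abstract}
We determine all global log canonical thresholds and all $\Rr$-complementary thresholds of surfaces in the interval $(\frac34,1)$, in every characteristic. They are the numbers $\frac{5k+m}{6k+m}$ with $m\in\{3,4,5\}$, the numbers $\frac{3k+m}{4k+m}$ with $m\in\{6,9\}$, where $k$ is a positive integer, and the single further value $\frac{14}{17}$. This extends the theorem of J.~Liu and V.~V.~Shokurov that the two largest values over $\mathbb C$ are $\frac{12}{13}$ and $\frac{10}{11}$. The proof does not use a computer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is algebraically closed, of arbitrary characteristic.

\medskip

\noindent\textbf{Global log canonical thresholds of surfaces}. Following \cite{LS23}, a number $b$ is a \emph{global lc threshold} if there is a projective lc pair $(X,bS)$ with $K_X+bS\equiv0$, where $S\neq0$ is an effective Weil divisor. Liu and Shokurov proved that the two largest global lc thresholds of complex surfaces below $1$ are $\frac{12}{13}$ and $\frac{10}{11}$ \cite[Theorem 1.1]{LS23}. They also expected many of their results to hold in positive characteristic. We find every threshold above $\frac34$, and the answer does not depend on the characteristic. Put
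$$\Gg:=\left\{\frac{5k+m}{6k+m}\Bigm| k\in\Nn,\ m=3,4,5\right\}\cup\left\{\frac{3k+m}{4k+m}\Bigm| k\in\Nn,\ m=6,9\right\}\cup\left\{\frac{14}{17}\right\}.$$

\begin{thm}\label{thm: main}
Let $(X,T+bS)$ be a projective lc surface pair with $K_X+T+bS\equiv0$, where $T$ and $S\neq0$ are effective Weil divisors. If $\frac34<b<1$, then $b\in\Gg$.

Conversely, over every algebraically closed field, each $b\in\Gg$ is attained by a klt pair with $T=0$ and $S$ prime.
\end{thm}

Thus the thresholds below $1$ begin with
$$\tfrac{12}{13},\ \tfrac{10}{11},\ \tfrac9{10},\ \tfrac89,\ \tfrac{15}{17},\ \tfrac78,\ \tfrac{20}{23},\ \tfrac{13}{15},\ \tfrac{19}{22},\ \tfrac{25}{29},\ \tfrac67,\ \dots,$$
and their two largest accumulation points are $\frac56$ and $\frac34$. We do not treat the thresholds below $\frac34$.

Over $\mathbb C$, the eleven displayed values also appear in the classification of exceptional log del Pezzo surfaces by Shokurov \cite{Sho00}, Abe \cite{Abe97} and Kudryavtsev \cite[Theorem 2.1]{Kud03}. That classification requires a coefficient $\geq\frac67$, and we do not use it. Y.~He and Shokurov \cite{HS26} recently gave a computer-assisted algorithm, in characteristic $0$, for the first gap in the presence of a hyperstandard boundary. The numbers $\frac{5k+m}{6k+m}$ occur as threefold minimal log discrepancies in the work of J.~Liu and Y.~Luo \cite{LL22}.

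\medskip

\noindent\textbf{$\Rr$-complementary thresholds of surfaces}. An \emph{$\Rr$-complement} of a projective pair $(X,B)$ is an lc pair $(X,B^+)$ with $B^+\geq B$ and $K_X+B^+\sim_{\Rr}0$. The pair is \emph{$\Rr$-complementary} if it has one. The next theorem extends \cite[Theorem 1.3]{LS23}.

\begin{thm}\label{thm: rct}
Let $(X,T)$ be an $\Rr$-complementary projective surface pair, where $T$ and $S\ne0$ are effective Weil divisors on $X$. If
$$\Rct(X,T;S):=\sup\{t\geq0\mid (X,T+tS)\text{ is $\Rr$-complementary}\}$$
lies in $(\frac34,1)$, then it belongs to $\Gg$. Every element of $\Gg$ occurs, with $T=0$.
\end{thm}

\noindent\textbf{Exceptional and Calabi--Yau surfaces}. A projective surface $X$ is \emph{exceptional} if $|-K_X|_{\Rr}\neq\emptyset$ and $(X,B)$ is klt for all $B\in|-K_X|_{\Rr}$. Over $\mathbb C$, the following statement is \cite[Theorem 1.6]{LS23} and \cite[Proposition 6.1]{ETW22}.

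\begin{cor}\label{cor: exc}
In every characteristic, exceptional surfaces, and in particular klt Calabi--Yau surfaces, are $\frac1{13}$-lc.
\end{cor}

\noindent\textit{Sketch of the proofs of the main theorems}. As in \cite{LS23}, we first reduce to a klt pair $(X,bS)$ with $\rho(X)=1$ (Section \ref{sec: setup}). Infinitely many singularities can lie on $S$ (Section \ref{sec: sing}), so they cannot be enumerated. Instead we contract the minimal resolution to a surface on which the boundary is simple (Section \ref{sec: gap}). If $S$ has positive arithmetic genus, we use its adjoint system, in the spirit of \cite{MKM82}. If $S$ is smooth and rational, we use its linear system, as in \cite{Kud03}, \cite[Lemma 6.3]{LS23} and \cite{HS26}, or a ruling that contains it in a fiber. The condition $\rho(X)=1$ fixes the number of contracted curves outside the boundary, a count familiar from the theory of open surfaces. Each such curve gives a linear equation on the coefficients, and we solve these equations. The examples in Section \ref{sec: proofs} use the four-line construction of Alexeev and W.~Liu \cite{AL19}.

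\section{Preliminaries}

Surfaces are normal. We use the minimal model program (MMP) and abundance for lc surface pairs \cite{Tan14}. We also use the dual graphs of lc surface pairs and the formula for the different \cite[Sections 3.3 and 4.1]{Kol13}. All of these hold in every characteristic. The log discrepancy of $E$ is denoted by $a(E,X,B)$. We write $[e_1,\dots,e_n]$ for a chain of smooth rational curves with self-intersections $-e_i$. Its \emph{determinant} is that of minus its intersection matrix, and the empty chain has determinant $1$.

A \emph{smooth model} is a klt pair $(Z,B_Z)$ with $Z$ a smooth projective surface, $B_Z\geq0$ and $K_Z+B_Z\equiv0$. If $C\subset Z$ is a smooth rational curve with log discrepancy $\alpha$, then adjunction gives
\begin{equation}\label{eq: adj}
(B_Z-(1-\alpha)C)\cdot C=2+\alpha C^2.
\end{equation}
Since the pair is klt, the log discrepancies of three concurrent curves have sum $>1$, and those of two tangent curves have sum $>\frac12$.

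\begin{defn}
Let $z$ be a node of $\Supp B_Z$, with branches $C',C''$ of log discrepancies $\alpha',\alpha''$. A \emph{cut} at $z$ is a monomial divisor over $z$, with coprime weights $(u,v)$, whose log discrepancy is $1$. That is,
$$u\alpha'+v\alpha''=1.$$
Its \emph{minimal extraction} by point blow-ups replaces $z$ by a chain consisting of a chain of determinant $v$ attached to $C'$, the cut itself, and a chain of determinant $u$ attached to $C''$. We call these two chains the \emph{tails}. The self-intersections of $C'$ and $C''$ drop by $\lceil u/v\rceil$ and $\lceil v/u\rceil$.
\end{defn}

\begin{rem}\label{rem: cut}
We use the following observation throughout. Let $h:(Y,B)\to(Z,B_Z)$ be a crepant birational morphism of smooth models. As $B\geq0$, every blow-up in $h$ is centered at a point where the boundary has multiplicity $\geq1$. Such a point is singular on the support of the boundary. So all exceptional curves over a node $z$ are monomial, and those of coefficient $0$ are cuts. If $h^{-1}(z)$ contains only one $(-1)$-curve, then $h$ is its minimal extraction near $z$.
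\end{rem}

The next two lemmas are standard (cf.\ \cite{Pro01}).

\begin{lem}\label{lem: adj}
Let $(X,T)$ be a dlt surface pair, where $T$ and $S$ are effective Weil divisors and $(X,T+tS)$ is lc for some $t\in(\frac34,1)$. Let $C$ be a complete component of $T$ that meets $S$ and satisfies $(K_X+T+tS)\cdot C=0$. Then $t=\frac56$. Moreover, $C\cong\Pp^1$ is disjoint from $T-C$, meets $S$ transversally at a single smooth point of $X$, and contains exactly two singular points of $X$, of determinants $2$ and $3$.
\end{lem}
\begin{proof}
The non-zero coefficients of the different on $C$ have the form $1$, $1-\frac1n$ or $1-\frac{1-t}n$, and the last form occurs. So $C\cong\Pp^1$ and the coefficients add up to $2$. Each is $\geq\frac12$, and those of the last form lie in $(\frac34,1)$. Hence there are exactly three, and only one has the last form. This gives $\frac1p+\frac1q+\frac{1-t}n=1$ with $2\le p\leq q\leq\infty$. Since $\frac34<\frac1p+\frac1q<1$, we get $(p,q,n)=(2,3,1)$.
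\end{proof}

\begin{lem}\label{lem: lct}
Let $X\ni x$ be a klt surface germ, and let $T,S$ be effective Weil divisors. Suppose that the lc threshold $t$ of $S$ with respect to $(X,T)$ at $x$ lies in $(\frac34,1)$. Then $t=\frac56$, and some birational morphism to $X$ has a single exceptional curve $C$, which is as in Lemma \ref{lem: adj}.
\end{lem}
\begin{proof}
The point $x\in S$ is an lc center of $(X,T+tS)$, so this pair is not dlt at $x$. Take a dlt modification, and apply Lemma \ref{lem: adj} to an exceptional curve that meets the strict transform of $S$. This curve is the whole fiber over $x$, because the fiber is connected.
\end{proof}

\section{Set-up and reductions}\label{sec: setup}

It is convenient to work with $\tau=\frac1{1-b}$. We have $b\in\Gg$ if and only if $\tau$ belongs to
$$\Tt:=\left\{6+\tfrac mk\mid k\in\Nn,\ 1\leq m\leq5\right\}\cup\left\{4+\tfrac mk\mid k\in\Nn,\ m=1,2,3,6,9\right\}\cup\left\{\tfrac{17}3\right\}.$$
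Note that $6\in\Tt$, that is, $\frac56\in\Gg$.

\begin{setup}\label{setup}
We fix the following data.
\begin{enumerate}
\item $(X,bS)$ is a projective klt surface pair with $\rho(X)=1$ and $K_X+bS\equiv0$. The divisor $S$ is reduced, with $N\geq1$ components.
\item $\frac34<b<1$, $a:=1-b<\frac14$, and $\tau:=\frac1a>4$.
\item $f:Y\to X$ is the minimal resolution, and $K_Y+B=f^*(K_X+bS)$.
\item $S_Y$ is the strict transform of $S$, and $D$ is the sum of $S_Y$ and all $f$-exceptional curves. A curve on $Y$ is \emph{free} if it is not a component of $D$.
\end{enumerate}
Coefficients and log discrepancies refer to $(Y,B)$. A curve and its birational transforms are denoted by the same letter.
\end{setup}

The surface $Y$ is rational. Indeed, it is birationally ruled, and a ruling over an irrational curve would descend to $X$.

\begin{lem}\label{lem: reduce}
Let $(X,T+bS)$ be as in the first part of Theorem \ref{thm: main}. If $b\neq\frac56$, then some pair as in Set-up \ref{setup} has the same $b$.
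\end{lem}
\begin{proof}
Pass to a dlt modification and add the exceptional curves to $T$. Run a $(K_X+T)$-MMP. It is $S$-positive and crepant for $K_X+T+bS$. By Lemma \ref{lem: adj} it contracts no component of $T$. It ends with a Mori fiber space on which $S$ is relatively ample. If the base is a curve, a general fiber $F$ satisfies $T\cdot F+b\,S\cdot F=2$, which is impossible for $\frac23<b<1$. So we reach Picard number $1$. There $T=0$ by Lemma \ref{lem: adj}. Hence the dlt modification was klt, and so is the final pair.
\end{proof}

\begin{lem}\label{lem: count}
In Set-up \ref{setup}, let $h:Y\to Z$ be a birational morphism to a smooth surface, and let $n$ be the number of components of $h_*D$. Then $h$ contracts exactly $n-\rho(Z)+1-N$ free curves, and they are $(-1)$-curves. Every non-trivial fiber of $h$ contains a free curve or a component of $S_Y$.
\end{lem}
\begin{proof}
The divisor $D$ has $\rho(Y)-1+N$ components and $h$ contracts $\rho(Y)-\rho(Z)$ curves. This gives the count. As $-K_X$ is ample, $K_Y\cdot C<0$ for every curve $C$ that is not $f$-exceptional. Finally, every non-trivial fiber of $h$ contains a $(-1)$-curve, and $f$ contracts no such curve.
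\end{proof}

\section{Classification of singularities on the boundary}\label{sec: sing}

Set-up \ref{setup} is in force in this section and the next.

\begin{lem}\label{lem: sing}
Let $x\in S$ be a singular point of $X$ or of $S$. Then one of the following holds.
\begin{itemize}
\item[(N)] $S$ has two branches at $x$. Either $x$ is a node of $S$ at a smooth point of $X$, or $f^{-1}(x)$ is a chain that joins the two branches.
\item[(O)] $X$ is smooth at $x$, and $S$ has an ordinary cusp there.
\item[(C)] $f^{-1}(x)$ is a chain with first curve $H$.
\item[(D)] $f^{-1}(x)$ is a chain with first curve $H$, together with two $(-2)$-curves attached to its last curve.
\item[(E)] $f^{-1}(x)$ consists of a curve $H$ and two chains attached to it, of determinants $2$ and $3$.
\end{itemize}
In the last three cases $S_Y$ meets $f^{-1}(x)$ only once, on $H$. Except in case {\rm(O)}, $D$ has normal crossings over $x$.
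\end{lem}
\begin{proof}
If $(X,S)$ is lc at $x$, the classification gives (N), (C) or (D). Otherwise Lemma \ref{lem: lct} applies. We resolve the two singular points on the curve that it provides. If this curve becomes a $(-1)$-curve, negative definiteness forces the chain $[2,1,3]$, which is case (O). If not, we are in case (E).
\end{proof}

\begin{nota}
In cases (C), (D) and (E) we call $f^{-1}(x)$ an \emph{arm} and $H$ its \emph{head}. Put $d:=1-a(H,X,S)$ and $\mu:=\mult_Hf^*S$. The log discrepancy of $H$ is then $\alpha=1-d+a\mu$.

An arm of type (C) is denoted by $\ch{p,u}$ if it has determinant $p$, and determinant $p-u$ once $H$ is removed. The coprime integers $p>u\geq1$ determine it. For example, $\ch{p,1}=A_{p-1}$, $\ch{3,2}=[3]$ and $\ch{5,2}=[2,3]$. For type (E), let $\delta$ be the determinant of the arm. It is prime to $6$ and at least $5$. Intersecting with the exceptional curves gives the following values.
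$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
\text{Arm}&d&\mu&\alpha\\\hline
\ch{p,u}&1-\frac1p&1-\frac up&\frac{1+a(p-u)}p\\\hline
\text{(D)}&1&\leq1&\leq a\\\hline
\text{(E)}&1+\frac1\delta&\frac6\delta&\frac{6a-1}\delta\\\hline
\end{array}$$
\end{nota}

\begin{lem}\label{lem: head}
Let $\alpha$ be the log discrepancy of the head of an arm.
\begin{enumerate}
\item For $A_1$ we have $\alpha=1-\frac b2$. For all other arms $\alpha<\frac12$. So every head has coefficient $\geq\frac b2$.
\item If $\alpha>a$, the arm has type {\rm(C)}. Type {\rm(E)} requires $a>\frac16$ and $\alpha<\frac1{10}$.
\item If $\alpha=\frac b2$, then $\tau\in\{7,5,\frac{13}3\}\subset\Tt$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) and (2) follow from the table. In (3) the arm is some $\ch{p,u}$, and $\tau=3+\frac{6-2u}{p-2}$. As $\tau>4$, we have $u\leq2$, and the claim follows.
\end{proof}

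Let $\Sigma$ be the sum of $S_Y$ and the chains of type (N). It is connected. Its $f$-exceptional components have intersection number $0$ with $K_Y+\Sigma$. For a component $S_j$ of $S$, with strict transform $S_{j,Y}$, we have
\begin{equation}\label{eq: deg}
0<a\,S\cdot S_j=(K_X+S)\cdot S_j=(K_Y+\Sigma)\cdot S_{j,Y}+\sum_{\text{arms on }S_j}d_i.
\end{equation}

\section{Proof of the gap theorem}\label{sec: gap}

This section proves the following theorem.

\begin{thm}\label{thm: gap}
In Set-up \ref{setup}, $\tau\in\Tt$.
\end{thm}

Let $r$ be the number of arms, $H_1,\dots,H_r$ their heads, and $\alpha_i$ the log discrepancy of $H_i$. Recall that a connected reduced curve $\Gamma$ on a smooth rational surface satisfies $h^0(K+\Gamma)=p_a(\Gamma)$.

\subsection{Positive genus case}

\begin{prop}\label{prop: g2}
If $p_a(\Sigma)\geq2$, then $\tau=4+\frac2k$ for some $k\in\Nn$.
\end{prop}
\begin{proof}
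Since $4b>3$, we have $Y\not\cong\Pp^2$. Let $F$ be a general fiber of a $\Pp^1$-fibration of $Y$. From $B\cdot F=2$ and $3b>2$ we get $S_Y\cdot F\leq2$. The chains of type (N) have coefficients $\geq b$, so in fact $\Sigma\cdot F\leq2$. As $h^0(K_Y+\Sigma)\geq2$, we conclude that $\Sigma\cdot F=2$ and that $K_Y+\Sigma-F$ is equivalent to an effective vertical divisor. Thus $(K_Y+\Sigma)\cdot C>0$ for every horizontal curve $C$.

In particular, the horizontal part of $\Sigma$ lies in $S_Y$. The other horizontal components of $B$ therefore contribute $2a<\frac12$ to $B\cdot F$. Each of them is a head or has self-intersection $\leq-3$, so it has coefficient $\geq\frac13$. Hence there is exactly one such component $C_0$, and its coefficient is $c=2a$. If $C_0$ is a head, then $2a=\frac b2$ by Lemma \ref{lem: head}(1), and $\tau=5$.

Otherwise, put $\epsilon:=1-2c>0$. We apply \eqref{eq: adj} repeatedly to components of $B$ with coefficient $<\frac12$, all of which are $f$-exceptional. First, $C_0^2=-3$, and the neighbors of $C_0$ in $B$ have total coefficient $c-\epsilon$. Each has coefficient $\geq\frac c2$, so there is at most one, say $C_1$. Next, $C_1^2=-2$, and the other neighbors of $C_1$ have total coefficient $c-2\epsilon$, so again there is at most one. Continuing, we find $c=k\epsilon$ for some $k\in\Nn$. Thus $\tau=\frac2c=4+\frac2k$.
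\end{proof}

\begin{prop}\label{prop: g1}
Suppose that $K_Y+\Sigma$ has degree $0$ on every component of $\Sigma$. Then $\tau\in\Tt$. If moreover $\Sigma=S_Y$ and $\tau<6$, then $\tau=4+\frac6k$ for some $k\in\Nn$.
\end{prop}
\begin{proof}
\textbf{Step 1}. We make $\Sigma$ anticanonical.

We have $p_a(\Sigma)=1$, so $K_Y+\Sigma$ is effective. A curve on which it is negative is a $(-1)$-curve disjoint from $\Sigma$. Contracting such curves successively, we obtain $Y\to Z$ with $K_Z+\Sigma$ nef. Write
$$B_Z=\Sigma-aP+a\Theta,$$
where $P\geq0$ is supported on $\Sigma$ and $\Theta\geq0$ has no component in $\Sigma$. The divisor $P$ has multiplicity $1$ along $S_Y$. The multiplicity $\theta_i$ of $\Theta$ along $H_i$ is at least $\frac b{2a}>\frac32$, and $r\geq1$ by \eqref{eq: deg}.

The divisors $P$ and $\Theta$ have the same degree on each component of $\Sigma$. So $P$ is nef, and $P^2=P\cdot\Sigma=\sum\theta_i>r$. As $(K_Z+\Sigma)\cdot P=0$, the Hodge index theorem gives $K_Z+\Sigma\sim0$. Hence $\Theta\equiv P$.

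Let $\Gamma:=\Supp\Theta$. It is connected, because $\Theta$ is nef and big. By the Hodge index theorem and adjunction, the $H_i$ are $(-1)$-curves on $Z$, and the other components of $\Gamma$ are $(-2)$-curves. Since $P\cdot(K_Z+\Gamma)=r-\sum\theta_i<0$, we have $p_a(\Gamma)=0$. So $\Gamma$ is a tree with simple normal crossings. On $Y$ we have $H_i^2\leq-2$. Therefore
\begin{equation}\label{eq: node}
\text{each $H_i$ contains a node of $\Gamma$ that carries a cut, and there $\mult\Theta\geq\tau>4$.}
\end{equation}

\noindent\textbf{Step 2}. We show that $\Gamma$ is a star.

Give each vertex $w$ of the dual graph of $\Gamma$ the weight $\theta_w:=\mult_w\Theta$. Attach to each $H_i$ a \emph{virtual} vertex of weight $\theta_i-1>0$. Since $\Theta\equiv P$, the neighbors of every real vertex $w$ have total weight $2\theta_w$. So a real neighbor of $w$ has weight $\geq\frac12\theta_w$, with equality exactly when it is a leaf.

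Let $v$ be a vertex of maximal weight $\theta$. By \eqref{eq: node}, $\theta>2$. Along a path that leaves $v$ through vertices of valency $2$, the weights form an arithmetic progression, decreasing with some \emph{slope} $\sigma\geq0$. If the path ends at a virtual vertex, then $\sigma=1$. If it ends at a real leaf, then $\sigma=\theta/p$ for an integer $p\geq2$.

Suppose that it ends at a vertex $w$ of valency $\geq3$. The remaining neighbors of $w$ have total weight $\leq\theta_w$. If one of them is virtual, then $w$ is a head and $\theta_w-1+\frac12\theta_w\leq\theta_w$, so $\theta_w\leq2$. As $w$ has at least two real neighbors, each has weight $\leq\frac12\theta_w+1\leq2$. This contradicts \eqref{eq: node}. So the remaining neighbors are two real leaves, and $\sigma=0$. We may then replace $v$ by $w$. The third path from $w$ has slope $0$, so it also ends at a vertex with two real leaves. Then the graph has no virtual vertex, which is absurd.

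So the graph is a star with center $v$. If it has $l$ rays, their slopes add up to $(l-2)\theta$. They lie in $(0,\frac\theta2]$, and one of them is $1<\frac\theta2$. Hence $l=3$, and the slopes add up to $\theta$.

If $r=1$, then $\theta=(1-\frac1p-\frac1q)^{-1}>2$ with $p,q\geq2$. If $r=2$, then $\theta=\frac{2p}{p-1}$; here some head differs from $v$, so $\theta>\frac52$ and $p\leq4$. If $r=3$, then $\theta=3$. Thus one of the following holds:
\begin{enumerate}
\item[(i)] $\theta=2+\frac4n$ with $n\in\Nn$, and all slopes lie in $\{1,1+\frac2n,\frac2n\}$;
\item[(ii)] $\theta=\frac83$, $\frac{12}5$ or $\frac{15}7$, with slopes $(1,1,\frac23)$, $(1,\frac45,\frac35)$ or $(1,\frac57,\frac37)$ respectively.
\end{enumerate}

\noindent\textbf{Step 3}. We compute $\tau$.

Take a cut with weights $(u,u')$ between two curves of weights $\theta-i\sigma$ and $\theta-(i+1)\sigma$. Put $k:=u+u'-1$ and $j:=ui+u'(i+1)$. The equation of the cut reads
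$$\tau=\theta+\frac{\theta-j\sigma}k.$$
Here $j,k\geq1$, and $j$ is odd if $k=1$. Also $\tau>\theta$, as the pair is klt.

In case (ii), $\tau>4$ forces $k=1$ and $\tau\in\{\frac{14}3,\frac{13}3,\frac{21}5\}$. In case (i), $n=1$ gives $\tau=6+\frac mk$ with $1\leq m\leq5$, and $n=2$ gives $\tau=4+\frac mk$ with $1\leq m\leq3$. For $n\geq3$ put $J:=nj\sigma$, an integer $\geq2$. Then
$$\tau-4=\frac{2n+4-J-(2n-4)k}{nk}.$$
If $k\geq2$, the numerator is at most $3$, unless $(n,k,J)=(3,2,2)$ and $\tau-4=\frac23$. If $k=1$, then $\tau-4=\frac{8-J}n$ with $J\in\{2,6,n,n+2\}$. So $\tau-4$ is $\frac6n$, $\frac2n$, or one of $\frac53,1,\frac35,\frac12,\frac13,\frac15,\frac17$.

Apart from the series with $n=1$ and the value $\frac{17}3$, all these values of $\tau$ have the form $4+\frac6{k'}$. The value $\frac{17}3$ requires $\theta=\frac{10}3$, and hence $r=1$ and $P^2=\theta_1\notin\Zz$. This cannot happen if $\Sigma=S_Y$, for then $P=\Sigma$.
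\end{proof}

\subsection{Rational curve case, I}

The first lemma will also be used for reducible $S$.

\begin{lem}\label{lem: product}
Let $C$ be a smooth rational component of $S_Y$ with $C^2=0$ and $C\cdot(D-C)=3$. Suppose that its neighbors $H_1,H_2,H_3$ lie in different connected components of $D-C$. Then $N=1$, and there is a birational morphism $h:Y\to\Pp^1\times\Pp^1$ with
$$h_*D=H_1+H_2+H_3+C+F_1+F_2.$$
The $H_i$ belong to one ruling and $C,F_1,F_2$ to the other. The morphism $h$ is the minimal extraction of four cuts at distinct nodes, two on each $F_t$.
\end{lem}
\begin{proof}
The curve $C$ is a fiber of a $\Pp^1$-fibration with three disjoint sections $H_i$. A singular fiber contains a multiple $(-1)$-curve or two $(-1)$-curves. So it contains a $(-1)$-curve that meets at most one $H_i$. Contracting such curves, we reach a ruled surface with three disjoint sections, which is $\Pp^1\times\Pp^1$.

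Let $F_1,\dots,F_n$ be the fibers in $h_*D$ other than $C$. Their coefficients add up to $2-b>1$, so $n\geq2$. Each $F_t$ is connected in $D-C$ to at most one $H_i$. So free curves lie over at least two of its three nodes. Lemma \ref{lem: count} gives $2n\leq n+3-N$. Hence $N=1$ and $n=2$, and Remark \ref{rem: cut} gives the rest.
\end{proof}

From now until the end of Subsection \ref{sub: II}, we assume that $\Sigma=S_Y\cong\Pp^1$ and put $s:=S_Y^2\geq-1$. Then $D$ has simple normal crossings and no cycles. By \eqref{eq: adj},
\begin{equation}\label{eq: sum}
\sum_{i=1}^r(1-\alpha_i)=2+sa.
\end{equation}
In particular $r\geq2$, and $r=2$ forces $s=-1$.

\begin{prop}\label{prop: s1}
If $s\geq1$, then $\tau\in\Tt$.
\end{prop}
\begin{proof}
Contract $(-1)$-curves disjoint from $S_Y$ for as long as possible, to get $h:Y\to Z$. Now $S_Y$ is nef and $(K_Z+S_Y)\cdot S_Y=-2$. A $(K_Z+S_Y)$-negative extremal ray shows that $Z=\Pp^2$, or that $Z=\Ff_n$ and $S_Y$ is a section.

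Suppose that $Z=\Ff_n$, with minimal section $\sigma$ and fiber $F$. Write $S_Y\sim\sigma+mF$, where $m\geq\max\{n,1\}$. As $2-b>1$, the boundary has a horizontal component $C\neq S_Y$ with $C^2\geq0$. Then $1\geq C\cdot S_Y\geq m$. We cannot have $n=m=1$, since $\sigma$ would be a $(-1)$-curve disjoint from $S_Y$. So $S_Y$ has bidegree $(1,1)$ on $\Pp^1\times\Pp^1$. The heads lie in the two rulings, say $r_1$ and $r_2$ of them, and $r_1,r_2\geq2$. A free curve lies over each of their $r_1r_2$ intersection points. But Lemma \ref{lem: count} allows only $r_1+r_2-1$.

So $Z=\Pp^2$, and $h_*D$ consists of the lines $S_Y,H_1,\dots,H_r$. Exactly $r$ free curves are contracted. If $m_z$ heads pass through a point $z$, then at least $m_z-1$ free curves lie over $z$. Indeed, for $m_z\geq3$ the first exceptional curve over $z$ has positive coefficient, and it is connected in $D-S_Y$ to at most one head. By \eqref{eq: sum} the heads are not all concurrent. Starting from a triangle and adding lines one at a time, we get $\sum_z(m_z-1)\geq2r-3$. Hence $r=3$, and $h$ is the minimal extraction of one cut at each vertex of the triangle $H_1+H_2+H_3$. We have $\alpha_1+\alpha_2+\alpha_3=b$, so no cut has weights $(1,1)$. Each arm consists of its head and at most two tails.

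\smallskip

\noindent\textbf{Case 1}. All arms have type (C). Then each head has at most one tail. After reordering,
$$n_1\alpha_1+\alpha_2=n_2\alpha_2+\alpha_3=n_3\alpha_3+\alpha_1=1,\qquad\text{so}\qquad\tau=\frac{n_1n_2n_3+1}{\prod(n_i-1)-1},$$
where $n_i\geq2$. This expression is symmetric and decreasing in each $n_i$. It is $\leq4$ at $(2,3,7)$, $(2,4,5)$ and $(3,3,3)$. The remaining triples are $(2,2,n)$ with $\tau=4+\frac9{n-2}$, the triples $(2,3,3),\dots,(2,3,6)$ with $\tau=\frac{19}3,5,\frac{31}7,\frac{37}9$, and $(2,4,4)$ with $\tau=\frac{33}8$.

\smallskip

\noindent\textbf{Case 2}. Some arm, say the first, has type (E). The cuts are
$$u_2\alpha_1+2\alpha_2=u_3\alpha_1+3\alpha_3=y_2\alpha_2+y_3\alpha_3=1.$$
We have $\alpha_1<\frac1{10}$, $\alpha_2<\frac12$, $\alpha_3<\frac13$ and $\alpha_2+\alpha_3>\frac{13}{20}$. So $(y_2,y_3)$ is $(2,1)$, $(1,3)$ or $(1,2)$. The first gives $a=\frac{1-\alpha_3}2-\alpha_1\geq\frac{2-5\alpha_1}6>\frac14$. In the other two cases $u_2=1$, because $\alpha_2>a$ and so $H_2$ has at most one tail. Then $(1,3)$ gives $a=\frac{1-2\alpha_1}3>\frac14$. Finally, $(1,2)$ gives $a=\frac{1-3\alpha_1}4=u_3\alpha_1$, so $\tau=4+\frac3{u_3}$.

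\smallskip

\noindent\textbf{Case 3}. No arm has type (E), and the first has type (D). The cuts are
$$u_2\alpha_1+2\alpha_2=u_3\alpha_1+2\alpha_3=y_2\alpha_2+y_3\alpha_3=1,$$
with $u_2,u_3$ odd. As $\alpha_2+\alpha_3>\frac12$, we may assume that $y_2=1$ and $y_3\geq2$. Then $u_2=1$, since the second arm does not have type (E). Solving, we get $u_3\geq3$ and
$$\tau=\frac{2(y_3u_3+1)}{(y_3-1)(u_3-1)}.$$
This is $4+\frac6{u_3-1}$ if $y_3=2$. It is $3+\frac4{y_3-1}\in\{7,5,\frac{13}3\}$ if $u_3=3$. Otherwise it is $\leq4$.
\end{proof}

\begin{prop}\label{prop: s0}
If $s=0$ and $r=3$, then $\tau\in\Tt$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem: product}, and let $\beta_t$ be the log discrepancy of $F_t$. Then $\alpha_1+\alpha_2+\alpha_3=1$ and $\beta_1+\beta_2=b$. Every $H_i$ carries a cut, as $H_i^2<0$ on $Y$. So we may assume that $F_t$ meets $H_t$ on $Y$ for $t=1,2$. The cuts are
$$p_1\alpha_1+v_1\beta_2=1,\qquad p_2\alpha_2+v_2\beta_1=1,\qquad u_t\alpha_3+q_t\beta_t=1\quad(t=1,2).$$
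From $H_t^2\leq-2$ we get $p_t>v_t$. Hence $\alpha_1+\alpha_2\leq1-\frac b2$, that is, $\alpha_3\geq\frac b2$. So $u_t\leq2$, and the third arm has type (C). We may therefore assume that $q_1=1$. If $u_1=2$, then $\beta_1\leq a$ and $\beta_2>\frac12$, which forces $u_2=q_2=1$. Exchanging the indices if necessary, we may assume that $u_1=q_1=1$. Thus
$$\beta_1=\alpha_1+\alpha_2,\qquad\alpha_3=a+\beta_2.$$

\noindent\textbf{Case 1}. $v_1>1$. Then $H_1$ has three neighbors in $D$, and $F_1$ has a tail. So the first arm has type (E), and $F_1$ with its tail is $[2,2]$. This means that $v_1=p_2=2$ and $v_2=1$. Then $\beta_1=\frac{1+2\alpha_1}3<\frac12$, so $\alpha_3>\frac12$ and the third arm is $A_1$. Hence $\beta_1=\beta_2=\frac b2$, $\alpha_1=\frac{1-3a}4$ and $p_1\alpha_1=a$. We get $\tau=3+\frac4{p_1}$ with $p_1\geq3$, so $\tau=\frac{13}3$.

\smallskip

\noindent\textbf{Case 2}. $v_2>1$. In the same way, $F_2$ with its tails is $[2,2]$. This forces $u_2=q_2=1$, and exchanging the indices gives Case 1.

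\smallskip

\noindent\textbf{Case 3}. $v_1=v_2=1$ and $u_2=2$. Then $F_2$ has three neighbors in $D$. So the second arm has type (D), and $p_1=2$. Solving, we get
$$\beta_2=\frac1{(p_2+1)(q_2+1)-1},\qquad 2a=1-(q_2+2)\beta_2.$$
Now $a<\frac14$ means that $(p_2-1)(q_2+1)<3$. So $(p_2,q_2)=(2,1)$ and $\tau=5$.

\smallskip

\noindent\textbf{Case 4}. $v_1=v_2=u_2=1$. Put $(n,p,q):=(q_2+1,p_1,p_2+1)$, so that $n,p\geq2$ and $q\geq3$. Then $p\alpha_1+\beta_2=q\alpha_2+\alpha_1=1$ and $b=n\beta_2=\alpha_1+\alpha_2+\beta_2$. Hence
$$b=\frac{n(p+q-1)}{pq(n-1)+q-1}.$$
This is decreasing in each variable. It is $\leq\frac34$ at $(2,4,4)$, $(2,3,5)$, $(3,3,3)$, $(3,2,5)$, $(4,2,4)$ and $(6,2,3)$. The triples $(2,p,3)$ and $(2,2,q)$ give $\tau=3+\frac8j$ with $j=p-2$ or $j=q-3$, so
$$\tau\in\{11,7,\tfrac{17}3,5,\tfrac{23}5,\tfrac{13}3,\tfrac{29}7\}.$$
The remaining triples are $(2,3,4)$, $(3,2,3)$, $(3,2,4)$, $(4,2,3)$ and $(5,2,3)$. They give $\tau=5,7,\frac{19}4,5,\frac{13}3$.
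\end{proof}

\begin{prop}\label{prop: r4}
If $s\leq0$ and $r\geq4$, then $\tau\in\Tt$.
\end{prop}
\begin{proof}
We use \eqref{eq: sum} and Lemma \ref{lem: head}. If $s=-1$, then $r=4$ and $\sum\alpha_i=2+a$. So three arms are $A_1$, and the fourth has $\alpha_i=\frac b2$. If $s=0$ and $r\geq5$, then there are five arms $A_1$, and $\tau=5$.

Let $s=0$ and $r=4$. Some arm, say the first, is $A_1$. In each fiber of $|S_Y|$, contract all components except the one that meets $H_1$. This gives $h:Y\to\Ff_2$ with $h_*D=S_Y+\sum H_i$, and $h$ contracts three free curves. Any two of the sections $H_2,H_3,H_4$ have intersection number $2$. Their coefficients add up to $2-\frac b2>\frac32$.

Suppose that all three pass through a point $z$. They are not all tangent there, since the pair is klt. So one or two blow-ups separate them, and the exceptional curves have positive coefficients. The last of these curves is joined to the three heads in three different directions. Hence at least two free curves lie over $z$. At least two pairs of heads are transversal at $z$ and meet again, either at two points or at a second triple point. This requires two more free curves, a contradiction.

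So there is no triple point, and each pair is tangent at a single point. For $\{j,k,l\}=\{2,3,4\}$, the two curves that separate $H_j$ and $H_k$ have coefficients $g_l:=\alpha_l-\frac b2\geq0$ and $2g_l$. If $g_l>0$, then the second curve lies in $D$, so it is blown up again. This needs $3g_l\geq1$ or $2g_l\geq\min\{\alpha_j,\alpha_k\}\geq\frac b2$, and hence $g_l>\frac3{16}$. But $g_2+g_3+g_4=a<\frac14$. So some $g_l$ vanishes, and Lemma \ref{lem: head}(3) applies.
\end{proof}

\subsection{Rational curve case, II}\label{sub: II}

In this subsection $s=-1$ and $r=3$. We write $H:=H_3$ and $\alpha:=\alpha_3=1+a-\alpha_1-\alpha_2$.

\begin{cons}\label{cons: fib}
Suppose that $H_1^2=H_2^2=-2$, and let $G$ be the second curve of one of these two arms. Then $F:=H_1+2S_Y+H_2$ is a fiber of a $\Pp^1$-fibration, with $G\cdot F=1$ and $H\cdot F=2$. Contract all fiber components that do not meet $G$. This gives $h:Y\to\Ff_n$, where $n=-G^2$. The image of $H$ is a rational curve disjoint from $G$, of arithmetic genus $n-1$. Its singularities are double points, and they lie outside the image of $F$.
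\end{cons}

\begin{lem}\label{lem: A1Ap}
If the first two arms are $A_1$ and $A_{p-1}$, then $\tau\in\Tt$.
\end{lem}
\begin{proof}
We have $\alpha=b(\frac12-\frac1p)$, so $p\geq3$. Let $G_1=H_2,G_2,\dots,G_{p-1}$ be the second arm. The coefficient of $G_i$ is $b\frac{p-i}p$. Apply Construction \ref{cons: fib} with $G=G_2$. The boundary on $\Ff_2$ consists of $H,G_1,G_2$ and, if $p\geq4$, the fiber $G_3$. The curve $H$ has one double point $z$.

\smallskip

\noindent\textbf{Case 1}. $p=3$ or $z\in G_3$. The exceptional curve $E$ of the blow-up of $z$ has log discrepancy $\frac bp$. It is not tangent to $H$, since $\alpha+\frac bp<\frac12$. So $E+H$ is a cycle, and one of its nodes carries a cut $u\alpha+v\frac bp=1$. Thus
$$b=\frac{2p}{u(p-2)+2v}.$$
For $p\leq5$ this leaves only $b\in\{\frac67,\frac45,\frac{10}{11},\frac56,\frac{10}{13}\}\subset\Gg$. For $p\geq6$ we have $\alpha>a$, so $H$ has at most one neighbor in $D-S_Y$. Hence some cut meets $H$, and we may take $v=1$. Then $\frac34<b<1$ forces $u=3$, so $\tau=3+\frac8{p-4}$. These values lie in $\Tt$, as in Proposition \ref{prop: s0}.

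\smallskip

\noindent\textbf{Case 2}. $p\geq4$ and $z\notin G_3$. We claim that $p\in\{4,6\}$. Let $p>4$, and let $G_3$ and $H$ meet at some point with multiplicity $j\leq2$. The last of the $j$ curves that separate them has coefficient $jb\frac{p-4}{2p}>0$. Separating $G_3$ from $H$ already makes $G_3^2=-2$. So this curve still meets $G_3$ on $Y$. It is therefore $G_4$, and $j=2$. The curve $G_4$ is blown up only once, necessarily at its point on $H$. Hence the first of the two curves is $G_5$. This gives $\frac{p-4}2=p-5$, and the claim follows.

So $\frac1\alpha=\frac4b\in(4,\frac{16}3)$ or $\frac1\alpha=\frac3b\in(3,4)$. If $z$ is a node, a cut over $z$ shows that $\frac1\alpha\in\Zz$, and $b=\frac45$.

Let $z$ be a cusp. The three curves of its log resolution have log discrepancies $2\alpha$, $3\alpha$ and $6\alpha-1$, all less than $1$. The last one is blown up again. So there is a cut $u(6\alpha-1)+vj\alpha=1$ with $j\in\{1,2,3\}$. Thus $\frac1\alpha=6-\frac mk$ with $k=u+1\geq2$ and $m=6-vj\leq5$. For $p=6$ we get $\frac mk=\frac52$ and $b=\frac67$. For $p=4$ we get
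$$\tfrac mk=\tfrac53,\tfrac32,\tfrac43,\tfrac54,1,\tfrac56,\tfrac45,\tfrac34,\tfrac57,\qquad\tau=13,9,7,\tfrac{19}3,5,\tfrac{31}7,\tfrac{13}3,\tfrac{21}5,\tfrac{37}9$$
respectively.
\end{proof}

\begin{lem}\label{lem: A13}
If the first arm is $A_1$ and the second is $[3]$ or $[2,3]$, then $\tau\in\Tt$.
\end{lem}
\begin{proof}
For $[3]$ we have $\alpha=\frac{1+a}6$, so $\frac1\alpha\in(\frac{24}5,6)$. The curves $S_Y,H_1,H_2$ contract to a smooth point, where $H$ acquires an ordinary cusp. Contract also all other components of $D-H$. We obtain a pair $(X',(1-\alpha)H)$ as in Set-up \ref{setup}, whose curve $\Sigma$ is the cuspidal curve $H$. By Proposition \ref{prop: g1}, $\frac1\alpha\in\{\frac{11}2,\frac{26}5,5,\frac{34}7\}$. So $\tau\in\{11,\frac{13}2,5,\frac{17}4\}$.

For $[2,3]$ we have $\alpha=\frac{3-a}{10}\in(\frac{11}{40},\frac3{10})$. Construction \ref{cons: fib} gives $h:Y\to\Ff_3$, which contracts just one free curve. So $H$, of arithmetic genus $2$, has a single double point, with another double point infinitely near to it. The second exceptional curve $E$ has log discrepancy $4\alpha-1$, and $E\cdot H=2$. As $5\alpha-1<\frac12$, these curves meet at two points. Since $\alpha>a$, the curve $H$ has at most one neighbor in $D-S_Y$. So there is a cut $u\alpha+(4\alpha-1)=1$. Hence $\alpha=\frac2{u+4}=\frac27$ and $\tau=7$.
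\end{proof}

\begin{lem}\label{lem: bad}
The arms are not $A_2,A_3,A_{p-1}$ with $p\in\{5,7\}$.
\end{lem}
\begin{proof}
Otherwise $\alpha=\frac{5b}{12}$ and $1-\alpha=b(1-\frac1p)$, so $\frac1b=\frac{17}{12}-\frac1p$. Apply Construction \ref{cons: fib} with $G$ in the arm $A_2$. Let $G'$ be the middle curve of the arm $A_3$. Away from $G$ and $F$, the boundary on $\Ff_2$ is $(1-\alpha)H+\frac b2G'$. In this open set $G'\cdot H=3$, and $G'$ is blown up three times.

Take a point $z\in G'\cap H$ in this set. Let $m$ be the local intersection number, and $j$ the number of blow-ups on $G'$ over $z$. The last of these blow-ups gives a curve that meets $G'$ on $Y$. So its coefficient is $0$ or $\frac b4$. This coefficient equals
$$\tfrac{jb}2+m(1-\alpha)-j=b\left((m-j)(1-\tfrac1p)+\tfrac j{12}\right).$$
As $1\leq m,j\leq3$, we get $m=j=3$.

If $H$ is smooth at $z$, the last two curves have coefficients $\frac b6$ and $\frac b4$. Their common point cannot be blown up. But the latter is the last curve of the arm $A_3$, a contradiction.

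So $z$ is the double point of $H$. After two blow-ups, $H$ and the two exceptional curves meet pairwise. Their log discrepancies are $\frac{5b}{12},\frac b3,\frac b4$. The sum is less than $1$, so they are not concurrent and form a cycle. A cut on this cycle gives $\frac{12}b\in\Zz$, which is false.
\end{proof}

\begin{prop}\label{prop: s-1}
If $s=-1$ and $r=3$, then $\tau\in\Tt$.
\end{prop}
\begin{proof}
Put $\psi_i:=3-4d_i+\mu_i$. This equals $\frac{4-u}p$ for $\ch{p,u}$, and it is $\leq0$ for types (D) and (E). We have $S^2=\sum\mu_i-1$, and $aS^2=\sum d_i-2>0$ by \eqref{eq: deg}. Hence
$$\tau-4=\frac{\psi_1+\psi_2+\psi_3-2}{d_1+d_2+d_3-2}.$$
Reorder the arms so that $\psi_1\geq\psi_2\geq\psi_3$. As $\sum\psi_i>2$, the first arm is $A_1$, $A_2$ or $A_3$. Accordingly, $\psi_2+\psi_3$ exceeds $\frac12$, $1$ or $\frac54$. We omit the triples treated in Lemmas \ref{lem: A1Ap}--\ref{lem: bad}. The following triples remain.
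$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|l|}\hline
\text{First two arms}&\text{Third arm}&\tau-4\\\hline
A_1,\ch{7,2}&\ch{7,2},\ch{4,3},\ch{9,2}&\frac13,\frac13,\frac1{31}\\\hline
A_2,A_2&\ch{p,u},\ u\leq3<p&\frac{3(4-u)}{p-3}\\\hline
A_2,A_3&A_3,A_5,A_7,A_8,A_9,A_{10}&3,1,\frac37,\frac3{11},\frac3{19},\frac3{43}\\\hline
A_2,A_3&\ch{3,2},\ch{5,2},\ch{7,2}&5,\frac9{13},\frac3{23}\\\hline
A_2,\ch{3,2}&A_4,A_5,A_6,A_7,\ch{5,2}&2,1,\frac12,\frac15,\frac12\\\hline
A_2,A_4&A_4,A_5,A_6&\frac34,\frac13,\frac3{34}\\\hline
A_3,A_3&A_3,\ch{3,2},A_4&1,1,\frac13\\\hline
A_3,\ch{3,2}&\ch{3,2},A_4&1,\frac1{13}\\\hline
\end{array}$$
In every case $\tau\in\Tt$, so we need not decide which of these triples occur.
\end{proof}

\subsection{The remaining cases}

\begin{prop}\label{prop: red}
If $S=S_1+S_2$ has two components, and they meet at a single point, then $\tau\in\Tt$.
\end{prop}
\begin{proof}
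Let $m\geq1$ be the determinant of the chain over this point, so that $S_1\cdot S_2=\frac1m$. We may assume that $S_1^2\leq\frac1m$. Then $a\,S\cdot S_1\leq\frac{2a}m<\frac1{2m}$. Put $C:=S_{1,Y}$. The integer $(K_Y+\Sigma)\cdot C$ is odd and $\geq-1$. By \eqref{eq: deg} it equals $-1$, and
$$0<\sum_{\text{arms on }S_1}d_i-1\leq\frac{2a}m.$$
So $C\cong\Pp^1$ meets $\Sigma-C$ once, and it carries either one arm of type (E) or two arms of type (C). Let $\alpha_0$ be the log discrepancy of the neighbor $H_0$ of $C$ in $\Sigma$. Then $\alpha_0=a\cdot a(H_0,X,0)\in\frac am\Zz$.

Suppose that there is one arm of type (E). By \eqref{eq: adj}, $\alpha_0+\alpha_1=-aC^2$, so $\alpha_1\in\frac am\Zz$. Hence $\frac{6a-1}\delta=\alpha_1\geq\frac am\geq\frac1{2\delta}$. This contradicts $a<\frac14$.

So there are two arms of type (C). Then $d_1+d_2-1\geq\frac16$, so $m\leq2$ and $\alpha_0=a$. We have $-1\leq C^2<S_1^2\leq1$, and $C^2\neq0$ by Lemma \ref{lem: product}. Thus $C^2=-1$ and $\alpha_1+\alpha_2=1$. By Lemma \ref{lem: head}, one arm is $A_1$, the other has $\alpha_i=\frac b2$, and $\tau\in\Tt$.
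\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: gap}]
If $K_Y+\Sigma$ has non-negative degree on every component of $\Sigma$, then Proposition \ref{prop: g2} or \ref{prop: g1} applies. Otherwise some smooth rational component of $S_Y$ meets the rest of $\Sigma$ at most once. Any two components of $S$ meet, and no three have a common point. So either Proposition \ref{prop: red} applies, or $\Sigma=S_Y\cong\Pp^1$.

By Propositions \ref{prop: s1}, \ref{prop: s0}, \ref{prop: r4} and \ref{prop: s-1}, only the case $r=2$, $s=-1$ is left. Here $\alpha_1+\alpha_2=a$. By \eqref{eq: deg} we have $d_1+d_2>2$, so some arm has type (E). By Lemma \ref{lem: head}(2), the theorem is therefore already proved for $a\leq\frac16$.

Let the first arm have type (E), with $\delta_1\leq\delta_2$ if both do. We claim that $\mu_2<1$. This is clear for type (C). For type (D), $a\mu_2=\alpha_2<a$. For type (E) it could fail only if $\delta_1=\delta_2=5$, which gives $a=\frac27$.

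Now extract only $H_1$ over $X$. The strict transform of $S$ has self-intersection $\mu_2-1<0$, so it can be contracted. We obtain a pair $(X',(1-\alpha_1)H_1)$ as in Set-up \ref{setup} with $\alpha_1<\frac1{10}$. By the case already proved, $\alpha_1\in\{\frac1{11},\frac1{13}\}$. From $6a=1+\delta_1\alpha_1<\frac32$ we get $\delta_1=5$. Hence $\tau\in\{\frac{33}8,\frac{13}3\}\subset\Tt$.
\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{cons}\label{cons: ex}
Let $L_0,\dots,L_3\subset\Pp^2$ be lines in general position. Let $w_0=a,w_1,w_2,w_3$ be positive numbers with sum $1$. Then $(\Pp^2,\sum(1-w_i)L_i)$ is a smooth model. We take the minimal extraction of three cuts, chosen as follows.

\smallskip

(1) For $\tau=4+\frac9k$, take $(w_i)=\frac1{4k+9}(k,k+3,2k+3,3)$ and the cuts
$$2w_1+w_2=2w_2+w_3=(k+2)w_3+w_1=1.$$
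The boundary components other than $L_0$ form three disjoint chains of curves with self-intersection $\leq-2$.

\smallskip

(2) For the other values, take $(w_i)=\bigl(c(\frac12-\frac1q),\frac c2,\frac cq,1-c\bigr)$, with $q$ and $c$ as in the table below. Extract the cuts $2w_1+w_3=qw_2+w_3=1$. Now $L_1+L_2$ is the negative definite chain $[1,q-1]$. The line $L_3$ has become a $(-1)$-curve with tails $A_1$ and $A_{q-1}$. Its neighbors in the boundary have coefficients $\frac c2$, $c\frac{q-1}q$ and $1-a$. Blow up $l$ times along $L_3$, starting at its intersection with the neighbor of coefficient $\gamma$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}\hline
\tau&q&c&\gamma&l\\\hline
6+\frac3k&3&6a&\frac c2&k\\\hline
6+\frac4k&3&6a&\frac{2c}3&k\\\hline
6+\frac5k&3&6a&1-a&k+1\\\hline
4+\frac6k&k+2&\frac q{2q-1}&c\frac{q-1}q&1\\\hline
\frac{17}3&5&\frac{10}{17}&1-a&2\\\hline
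\end{array}$$
In each row $l(1-c)=\gamma$, so the last curve is a cut. The boundary components other than $L_0,L_1,L_2$ form disjoint chains of curves with self-intersection $\leq-2$. They are disjoint from $L_1+L_2$.

\smallskip

In both cases we can contract all boundary components other than $L_0$: raise their coefficients slightly and run the MMP. This gives a projective klt pair $(X,(1-a)S)$ with $K_X+(1-a)S\sim_{\mathbb Q}0$, where $S$ is the image of $L_0$.
\end{cons}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Since $\frac56\in\Gg$, the first assertion follows from Lemma \ref{lem: reduce} and Theorem \ref{thm: gap}. The second follows from Construction \ref{cons: ex}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: rct} and Corollary \ref{cor: exc}}

The next argument is a version of Shokurov's reduction of $\Rr$-complementary thresholds to local and global ones \cite[Lemma 14]{Sho20}.

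\begin{prop}\label{prop: raise}
Let $T,S$ be effective Weil divisors on a projective surface $X$. Let $\frac34<t<t'\leq1$, and suppose that $[t,t')\cap\Gg=\emptyset$. If $(X,T+tS)$ is $\Rr$-complementary, then so is $(X,T+t'S)$.
\end{prop}
\begin{proof}
Note that $T+S$ is reduced. Let $(X_1,B_1)$ be a dlt modification of an $\Rr$-complement of $(X,T+tS)$. Put $T_1:=\lfloor B_1\rfloor$, and let $S_1$ be the strict transform of $S$ with the components of $T_1$ removed. It suffices to find an $\Rr$-complement of $(X_1,T_1+t'S_1)$.

Put $M_1:=B_1-T_1-t'S_1\sim_{\Rr}-(K_{X_1}+T_1+t'S_1)$. For small $\epsilon>0$ the pair $(X_1,B_1+\epsilon M_1)$ is dlt. So we can run an $M_1$-MMP $g:X_1\to X_2$, which is crepant for $K_{X_1}+B_1$. We denote images on $X_2$ by the index $2$. The pair $(X_2,T_2+tS_2)$ is lc. As $\frac56\notin[t,t')$, Lemma \ref{lem: lct} shows that $(X_2,T_2+t'S_2)$ is lc.

Suppose that $X_2$ is a Mori fiber space. On its fibers, $K_{X_2}+T_2+cS_2$ is non-positive for $c=t$ and positive for $c=t'$. So it vanishes there for some $c\in[t,t')$. Over a curve this is impossible, as in Lemma \ref{lem: reduce}. Over a point it contradicts Theorem \ref{thm: main}.

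So $M_2$ is nef, and it is semi-ample by abundance. Choose $G\sim_{\Rr}M_2$ as a sum of many general members of the corresponding free linear systems, with small coefficients. On a fixed log resolution, these members avoid the nodes of the boundary, no three of them meet, and their multiplicities and local intersection numbers with the boundary are bounded. Hence $(X_2,T_2+t'S_2+G)$ is lc. Its crepant pull-back to $X_1$ is the required complement, because $M_1\geq g^*M_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rct}]
The set $\Gg$ is closed in $(\frac34,1)$. Suppose that the threshold $b$ lies in $(\frac34,1)\setminus\Gg$. Then we can choose $t<b<t'$ as in Proposition \ref{prop: raise}, and this contradicts the definition of $b$. The pairs in Construction \ref{cons: ex} satisfy $\Rct(X,0;S)=1-a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: exc}]
We argue as in \cite[Section 7]{LS23}. Let $X$ be exceptional and $B\in|-K_X|_{\Rr}$. Suppose that $a(E,X,B)<\frac1{13}$ for some $E$. Let $X'\to X$ extract $E$, with $X'=X$ if $E$ lies on $X$. Then $(X',tE)$ is $\Rr$-complementary for some $t\in(\frac{12}{13},1)$. By Proposition \ref{prop: raise}, so is $(X',E)$. Pushing such a complement down gives a non-klt $\Rr$-complement of $X$, a contradiction. Finally, klt Calabi--Yau surfaces are exceptional by abundance.
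\end{proof}

\end{document}
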